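\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Kb}{{\bar K}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\WH}{WH}
\DeclareMathOperator{\Gr}{Gr}
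\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{The algebraic part of $p$-adic intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raskind and Xarles attached rigid analytic intermediate Jacobians to a totally degenerate model of a variety over a $p$-adic field. We show that these tori have a normalization that is independent of the model and functorial for correspondences. The Abel--Jacobi image of the algebraically trivial cycles is an abelian variety. It is isogenous over the base field to the distinguished model of the algebraic part of Griffiths' intermediate Jacobian, compatibly with the two Abel--Jacobi maps. We compute it for products of Tate curves. This disproves a conjecture of Raskind and Xarles, and proves an amended form of it.
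\end{abstract}

\maketitle

Let $K$ be a finite extension of $\Q_p$, and let $X$ be a smooth, projective, geometrically connected variety of dimension $d$ over $K$ with totally degenerate reduction (see \S\ref{S:rat}). After a finite extension of $K$, examples include Mumford curves, abelian varieties with toric reduction, and compact quotients of Drinfeld spaces. Fix $1\le j\le d$. For every prime $\ell$, including $p$, the group
\[
H_\ell:=H^{2j-1}(X_\Kb,\Z_\ell(j))/\mathrm{torsion}
\]
has a weight filtration $W$ by saturated submodules, which we index as on the untwisted cohomology. Over an unramified extension of $K$, the subquotient
\[
\TT^j_\ell(X):=W_{2j}H_\ell/W_{2j-4}H_\ell
\]
is an extension of copies of $\Z_\ell$ by copies of $\Z_\ell(1)$. From these extensions, and from the Chow groups of the special fiber of a chosen model, Raskind and Xarles \cite{RX2} built a rigid analytic torus, the \emph{$p$-adic intermediate Jacobian}. They also defined an Abel--Jacobi map $AJ_p$ on homologically trivial cycles of codimension $j$, with values in the group of points of this torus tensored with $\Q$.

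They expected that the torus could be defined without a choice of model, and left this open \cite[\S2]{RX2}. Our first result removes the dependence on the model.

\begin{teoalpha}\label{T:A}
Suppose $X$ has totally degenerate reduction. Then there is an analytic torus $J^j(X)$ over $K$, isogenous to the torus of Raskind and Xarles, together with isomorphisms of Galois modules $T_\ell J^j(X)\cong\TT^j_\ell(X)$ for all primes $\ell$. These data are independent of the model, up to unique isomorphism. If $X'$ also has totally degenerate reduction, then every $\Gamma\in\CH^{d+r}(X\times_KX')$ induces a unique homomorphism $J^j(X)\to J^{j+r}(X')$ that acts as $\Gamma_*$ on all Tate modules.
\end{teoalpha}

The motivation in \cite{RX2} was to find an algebro-geometric interpretation of the intermediate Jacobians of Griffiths \cite{Gri}. Fix an embedding $\Kb\subseteq\CC$, and write $\A^j$ for the group of algebraically trivial cycle classes of codimension $j$. The image of $\A^j(X_\CC)$ under Griffiths' map $AJ_\CC$ is a complex abelian variety. Achter, Casalaina-Martin and Vial \cite[Thm.~A]{ACV} proved that it has a unique model $A$ over $K$, the \emph{distinguished model}, for which $AJ_\CC$ is $\operatorname{Aut}(\CC/K)$-equivariant. We show that the $p$-adic construction recovers this abelian variety.

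\begin{teoalpha}\label{T:B}
Suppose $X$ has totally degenerate reduction. Then $AJ_p$ is defined on $\A^j(X_\Kb)$ without tensoring with $\Q$, and there is a unique $K$-homomorphism $\alpha:A^\an\to J^j(X)$ such that
\[
AJ_p=\alpha\circ AJ_\CC\qquad\text{on }\A^j(X_\Kb).
\]
The kernel of $\alpha$ is finite. In particular, $AJ_p(\A^j(X_\Kb))$ is the group of $\Kb$-points of an abelian subvariety $J^j_a(X)\subseteq J^j(X)$, which is $K$-isogenous to $A$.
\end{teoalpha}

It follows that $AJ_p$ varies algebraically in algebraic families of cycles, and that on $\A^j(X_\Kb)$ its kernel contains that of $AJ_\CC$ with finite index. If $X$ comes from a number field $F$, then the abelian varieties $J^j_a$ at the places of totally degenerate reduction are all isogenous to base changes of a single abelian variety over $F$. We do not address the integrality of $AJ_p$ on cycles that are only homologically trivial \cite[Rem.~17(i)]{RX2}.

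\medskip

As an application, we settle the main example of \cite{RX2}. For a product of three Tate curves, Raskind and Xarles found the dimension of the Abel--Jacobi image of $\A^2$ in some cases. As a special case of Raskind's generalized Hodge--Tate conjecture \cite{Ras}, they conjectured that this dimension is governed by the rank of the group of multiplicative relations among the Tate parameters \cite[Introduction and \S4]{RX2}.

\begin{teoalpha}\label{T:C}
Let $X=E_1\times\dots\times E_n$ be a product of Tate curves, with $K$ large enough that $X$ has totally degenerate reduction. Let $s$ be the number of isogeny classes among the $E_i$.
\begin{enumerate}
\item[(a)] $J^j_a(X)$ is the largest analytic subtorus of $J^j(X)$ whose rational $p$-adic Tate module lifts to a subrepresentation of $H^{2j-1}(X_\Kb,\Q_p(j))$.
\item[(b)] If $n=3$, then $\dim J^2_a(X)=9-s$. This is not a function of the rank of the group of multiplicative relations among the Tate parameters.
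\end{enumerate}
\end{teoalpha}

Part (b) disproves the conjecture. Part (a) replaces it by a statement in the spirit of Grothendieck's amendment to Hodge's general conjecture \cite{Gro}.

\medskip

Our results relate to earlier work as follows.

1.~In \cite[Rem.~10(ii)]{RX2}, independence of the model up to isogeny, and the identification with the Picard and Albanese varieties for $j=1,d$, are deduced from the assertion that an analytic torus is determined up to isogeny by its Tate module. Gregory and Liedtke \cite{GL} have since shown that Galois-equivariant maps between such Tate modules need not come from homomorphisms. In fact, the Tate modules do not even determine whether a torus is algebraic (Remark~\ref{R:example}). So Theorems~\ref{T:A} and~\ref{T:B} are not formal consequences of the corresponding statements about Galois representations.

2.~What is needed in addition is that correspondences act on the graded pieces of $W$ by rational matrices that do not depend on $\ell$. For $\ell\ne p$ this follows from work of T.~Saito \cite{Sai}. But those primes see the periods only modulo principal units, so the prime $p$ is essential. Binda, Gallauer and Vezzani \cite{BGV} treat $\ell$-adic and $p$-adic weight filtrations uniformly, using weight complexes of rigid analytic motives. We also use weight complexes, but only on special fibers, and we work directly with the rational structures used in \cite{RX2}.

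3.~From \cite{ACV} we use the model $A$, and the fact that it is dominated, through a correspondence over $K$, by the Jacobian of a curve. This curve need not have totally degenerate reduction, and we therefore study specialization for arbitrary regular models.

\medskip

In \S\ref{S:sp} we show that a correspondence between generic fibers is matched by a morphism between the motives of the special fibers. We deduce the rationality statement in \S\ref{S:rat}, and construct the torus in \S\ref{S:torus}. Theorems~\ref{T:B} and~\ref{T:C} are proved in \S\ref{S:B} and \S\ref{S:C}. The appendix contains two compatibilities in $p$-adic cohomology.

\medskip

\noindent\textbf{Conventions.} We write $\cO$, $\pi$, $k$ and $v$ for the ring of integers, a uniformizer, the residue field and the normalized valuation of $K$, and $K_0=W(k)[1/p]$. A \emph{regular model} is a regular, proper, flat $\cO$-scheme of pure dimension. Its generic fiber is denoted by the corresponding roman letter, and need not be geometrically connected. By Kummer theory, $\widehat{K^\times}:=\varprojlim K^\times/(K^\times)^n$ equals $\prod_\ell H^1(K,\Z_\ell(1))$. Since $\cO^\times$ is profinite, $K^\times$ is the subgroup of $\widehat{K^\times}$ on which $v$ takes values in $\Z\subset\widehat\Z$.

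An \emph{analytic torus} over $K$ is a quotient $B=(\Lambda'\otimes\Gm)/q(\Lambda)$. Here $\Lambda$ and $\Lambda'$ are lattices on which $\Gal(K)$ acts through a finite unramified quotient, $q:\Lambda\to\Lambda'\otimes\Kb^\times$ is equivariant, and $N:=(1\otimes v)\circ q$ is bijective after tensoring with $\Q$. The torus is \emph{split} if both actions are trivial. In that case $T_\ell B$ is the extension of $\Lambda\otimes\Z_\ell$ by $\Lambda'\otimes\Z_\ell(1)$ with Kummer class $q$.

\section{A result on specialization}\label{S:sp}

In this section $\lambda$ denotes either a prime $\ell\ne p$ or the symbol $\dR$. For a proper $k$-scheme $Y$ and a smooth proper $K$-scheme $Z$, put
\[
H^n_\ell(Y)=H^n(Y_{\bar k},\Q_\ell),\quad H^n_\dR(Y)=H^n_\rig(Y/K_0),\quad
H^n_\ell(Z)=H^n(Z_\Kb,\Q_\ell),\quad H^n_\dR(Z)=H^n_\dR(Z/K).
\]
A regular model $\cZ$ has a specialization map $\spe:H^*_\lambda(\cZ_k)\to H^*_\lambda(Z)$. It is a ring homomorphism, and it is compatible with pull-backs and with Chern classes of vector bundles on $\cZ$. For $\lambda=\dR$ its construction is recalled in the appendix.

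\subsection{Motives of special fibers}

Let $\DM(k)$ be the category of constructible motives over $k$ with rational coefficients \cite{CD19}. For a proper scheme $a:Y\to\operatorname{Spec}k$, put $h(Y)=a_*\Q$. The theories $H_\lambda$ extend to realization functors on $\DM(k)$, with $H^*_\lambda(h(Y))=H^*_\lambda(Y)$, compatibly with pull-backs, products, Chern classes and Frobenius. For smooth $Y$ see \cite{CD12}. The general case follows by proper descent, which for rigid cohomology is proved in \cite{Tsz}.

Every $M\in\DM(k)$ has a weight complex $P^\bullet$, a bounded complex of Chow motives that is functorial in $M$ up to homotopy. There is a spectral sequence $E_1^{a,b}=H^b_\lambda(P^a)\Rightarrow H^{a+b}_\lambda(M)$, functorial from $E_2$ on \cite{Bon1,Bon2}. By the Weil conjectures it degenerates at $E_2$, and $E_2^{a,b}$ is identified with the direct summand of $H^{a+b}_\lambda(M)$ on which Frobenius has weight $b$. Define
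\[
\WH^{i,j}(M):=H^i\bigl(\Hom(\Q(-j)[-2j],P^\bullet)\bigr).
\]
The cycle class maps of the $P^a$ then give maps
\[
\cl_\lambda:\WH^{i,j}(M)\longrightarrow H^{i+2j}_\lambda(M)(j),
\]
which are natural in $M$. The source does not depend on $\lambda$. We write $\WH^{i,j}(Y)$ for $\WH^{i,j}(h(Y))$.

Suppose $Y$ has strict normal crossings, and let $Y^{(m)}$ be the disjoint union of the $m$-fold intersections of its components. Then one may take $P^a=h(Y^{(a+1)})$. The spectral sequence is the Mayer--Vietoris spectral sequence, and $\WH^{i,j}(Y)$ is the $i$-th cohomology of the \v Cech complex $\CH^j(Y^{(\bullet+1)})_\Q$.

\subsection{Correspondences}

\begin{pro}\label{P:sp}
Let $\cX$ and $\cX'$ be regular models, and let $\Gamma\in\CH^{\dim X+r}(X\times_KX')_\Q$. Then there is a morphism $u:h(\cX_k)\to h(\cX'_k)(r)[2r]$ in $\DM(k)$ such that, for every $\lambda$,
\[
\spe\circ H_\lambda(u)=\Gamma_*\circ\spe .
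\]
In particular, for each $a\in\WH^{i,j}(\cX_k)$ there is a single $a'\in\WH^{i,j+r}(\cX'_k)$ such that
\begin{equation}\label{E:sp}
\Gamma_*(\spe\cl_\lambda a)=\spe\cl_\lambda a'\qquad\text{for every }\lambda .
\end{equation}
\end{pro}

The proof is the deformation to the normal cone, as in the proof of the Riemann--Roch theorem \cite[\S15.2]{Ful}.

\begin{proof}[Proof, Step 1: closed immersions]
Let $\iota:\cZ\to\cX$ be a closed immersion of regular models of codimension $c>0$. Absolute purity gives a Gysin morphism between their motives over $\cO$; see \cite[Thm.~14.4.1]{CD19} and \cite[\S2]{Deg}. We restrict it to the closed point and use proper base change. This gives a morphism $\iota_*:h(\cZ_k)\to h(\cX_k)(c)[2c]$. By the base change and projection formulas of \cite[\S2]{Deg}, it has two properties.
\begin{enumerate}
\item[(G1)] It commutes with pull-back along a morphism of regular models $\cX_1\to\cX$, provided that $\cZ\times_\cX\cX_1$ is empty or is a regular model of codimension $c$ in $\cX_1$.
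\item[(G2)] Let $\mathcal N$ be a vector bundle of rank $c$ on $\cZ$. Let $\rho:\PP(\mathcal N\oplus1)\to\cZ$ be its projective completion, with zero section $\sigma$ and universal quotient bundle $\mathcal Q$. Then $\sigma_*=c_c(\mathcal Q)\cdot\rho^*$.
\end{enumerate}
We claim that $\spe(\iota_*z)=\iota_*\spe(z)$ for all $z\in H^*_\lambda(\cZ_k)$, where on the right $\iota_*$ is the usual Gysin map of the generic fibers.

Let $\mathcal M$ be the blow-up of $\cX\times\PP^1$ along $\cZ\times\{0\}$. It is a regular model. Its fiber over $\infty$ is $\cX$. Its fiber over $0$ is the sum of the divisors $\mathcal P=\PP(\mathcal N\oplus1)$ and $\widetilde\cX=\operatorname{Bl}_\cZ\cX$, where $\mathcal N$ is the normal bundle of $\iota$. The strict transform $\tilde\iota:\cZ\times\PP^1\to\mathcal M$ is disjoint from $\widetilde\cX$ and meets $\mathcal P$ transversally along the zero section. Put $w=\spe(\tilde\iota_*\operatorname{pr}_1^*z)$, a cohomology class on $M$. Since $\spe$ respects pull-backs, products and Chern classes, (G1) and (G2) give
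\[
w|_{M_\infty}=\spe(\iota_*z),\qquad w|_{\widetilde X}=0,\qquad w|_P=c_c(Q)\cdot\rho^*\spe(z)=\sigma_*\spe(z).
\]
On $M$ we have $[M_\infty]=[P]+[\widetilde X]$. We multiply by $w$ and push forward along $M\to X$. This gives $\spe(\iota_*z)=\iota_*\rho_*\sigma_*\spe(z)=\iota_*\spe(z)$, as claimed.
\end{proof}

\begin{proof}[Proof, Step 2: the general case]
By linearity we may assume that $\Gamma$ is an integral subvariety. We apply de Jong's theorem \cite[Thm.~6.5]{dJ} to its closure in $\cX\times_\cO\cX'$. This gives a projective regular model $\mathcal S$ and morphisms $f:\mathcal S\to\cX$ and $g:\mathcal S\to\cX'$ such that $g_*f^*=\delta\,\Gamma_*$ on generic fibers, for some integer $\delta>0$.

Factor $g$ as a closed immersion $\iota:\mathcal S\to\PP^m\times\cX'$ of positive codimension, followed by the projection. Let $\tau:h(\PP^m\times\cX'_k)\to h(\cX'_k)(-m)[-2m]$ be the morphism that extracts the coefficient of $c_1(\cO(1))^m$ in the projective bundle formula. The same recipe gives the push-forward on generic fibers, so $\tau$ commutes with $\spe$. By Step~1, the morphism $u=\delta^{-1}\,\tau\circ\iota_*\circ f^*$ has the required property. For \eqref{E:sp}, take $a'=\WH^{i,j}(u)(a)$.
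\end{proof}

\section{Proof of Theorem \ref{T:A}: Part I, correspondences act rationally}\label{S:rat}

\subsection{Totally degenerate reduction}

Following \cite[Def.~1]{RX2}, we say that $X$ has \emph{totally degenerate reduction} if it has a proper, strictly semistable model $\cX$ whose special fiber $Y$ is projective and ordinary, and satisfies the following condition. The Chow groups of the $Y^{(m)}_{\bar k}$ are finitely generated, satisfy the Hodge index theorem, and compute the $\ell$-adic and crystalline cohomology modulo torsion. After a finite unramified extension of $K$, the components and these Chow groups are defined over $k$. We then call $\cX$ \emph{split}.

Put
\[
C^i_j=\bigoplus_{m\ge\max(0,i)}\CH^{i+j-m}\bigl(Y^{(2m-i+1)}_{\bar k}\bigr)_\Q .
\]
The restriction and Gysin maps make $C^\bullet_j$ a complex, and we denote its $i$-th cohomology by $T^i_j=T^i_j(\cX)$. There is a morphism of complexes $N:C^i_j\to C^{i+2}_{j-1}$, which is the identity on the common summands and zero on the others. We use the following results of \cite{RX1}, which are collected in \cite[Prop.~2, Thm.~3, Lem.~5 and the proof of Prop.~6]{RX2}.

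\begin{enumerate}
\item[(T1)] For $i\ge0$, the map $N^i:T^{-i}_{j+i}\to T^i_j$ is bijective.
\item[(T2)] For every prime $\ell$, the group $H^n(X_\Kb,\Q_\ell)$ has a Galois-stable increasing filtration $W$ whose odd graded pieces vanish, and there are equivariant isomorphisms
\[
\theta_\ell:T^i_j\otimes\Q_\ell\xrightarrow{\ \sim\ }\Gr^W_{2j}H^{i+2j}(X_\Kb,\Q_\ell)(j).
\]
For almost all $\ell$, the map $\theta_\ell$ matches the lattice given by the integral Chow groups with the lattice given by $\Z_\ell$-cohomology.
\item[(T3)] The maps $\theta_\ell$ take $N$ to the monodromy operator, which for $\ell=p$ is that of $D_{\mathrm{st}}$. If $\cX$ is split, then $N:T^{-1}_j\to T^1_{j-1}$ is the valuation of the Kummer class of the extension $\TT^j_\ell(X)\otimes\Q_\ell$.
\end{enumerate}

For $\ell\ne p$, the map $\theta_\ell$ comes from the weight spectral sequence of Rapoport and Zink \cite{RZ}, whose row $E_1^{\bullet,2j}(j)$ is $C^\bullet_j\otimes\Q_\ell$. For $\ell=p$ it comes in the same way from Mokrane's spectral sequence \cite{Mok,Nak} for the Hyodo--Kato cohomology $H^n_\HK(Y)$, together with Tsuji's isomorphism $D_{\mathrm{st}}(H^n(X_\Kb,\Q_p))\cong H^n_\HK(Y)$ \cite{Tsu99}. We regard $H^n_\HK(Y)$ as a $K_0$-structure on $H^n_\dR(X)$ by means of the Hyodo--Kato map. The resulting comparison between \'etale and de Rham cohomology respects the action of correspondences \cite[Appendix]{Tsu02}.

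Distinct powers of the cyclotomic character remain distinct on every open subgroup of $\Gal(K)$. Hence $W$ depends only on the Galois representation, and equivariant maps are strictly compatible with it.

\subsection{The kernel of monodromy}

\begin{lem}\label{L:ker}
Suppose $\cX$ is split, and let $i\ge0$. There is a surjection $a\mapsto\bar a$ from $\WH^{i,j}(Y)$ onto $\ker(N|T^i_j)$ with the following property. For every $\lambda$, the class $\spe\cl_\lambda a$ lies in $W_{2j}$, and its image in $\Gr^W_{2j}$ is $\bar a$.
\end{lem}

For $\lambda=\dR$, the filtration meant here is the one on $H^*_\HK(Y)$.

\begin{proof}
In degrees $i\ge0$, the kernel of $N$ on $C^i_j$ is the summand with $m=i$, namely $\CH^j(Y^{(i+1)})_\Q$. These kernels form the \v Cech complex. Its inclusion in $C^\bullet_j$ defines the map $a\mapsto\bar a$.

Let $x\in C^i_j$ be a cocycle whose class is killed by $N$, say $Nx=dy$. The map $N:C^{i-1}_j\to C^{i+1}_{j-1}$ is surjective, because $i-1\ge-1$. Write $y=Ny'$. Then $x-dy'$ is a cocycle in the kernel of $N$. This proves surjectivity.

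Finally, $\spe$ is the abutment of a morphism from the Mayer--Vietoris spectral sequence to the weight spectral sequence, given on $E_1$ by the inclusion of the summands $H^b_\lambda(Y^{(a+1)})$. For $\lambda=\ell$, this morphism comes from the inclusion of the constant sheaf in the nearby cycles as the kernel of monodromy \cite{RZ}, \cite[\S2]{Sai}. For $\lambda=\dR$ it is Lemma~\ref{L:HK}.
\end{proof}

\begin{teo}\label{T:rat}
Let $\cX$ and $\cX'$ be totally degenerate models of $X$ and $X'$, and let $\Gamma\in\CH^{d+r}(X\times_KX')_\Q$. Then there are $\Q$-linear maps $T^i_j(\cX)\to T^i_{j+r}(\cX')$ that induce $\Gr^W\Gamma_*$ for every prime $\ell$, including $p$.
\end{teo}

\begin{proof}
We may assume that both models are split. Let $f_\ell$ be $\Gr^W\Gamma_*$, read through $\theta_\ell$. It commutes with $N$ by (T3). Call an element $x\in T^i_j(\cX)$ \emph{good} if $f_\ell(x)$ lies in $T^i_{j+r}(\cX')$ and is independent of $\ell$. We must show that every $x$ is good.

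First let $i\ge0$ and $Nx=0$. Write $x=\bar a$ by Lemma~\ref{L:ker}, and take $a'$ as in \eqref{E:sp}. By the same lemma, $f_\ell(x)=\bar a'$ for all $\ell\ne p$. The map $D_{\mathrm{st}}(\Gamma_*)$ is the restriction of the action of $\Gamma$ on de Rham cohomology, and it induces $f_p\otimes K_0$ on graded pieces. So the case $\lambda=\dR$ of \eqref{E:sp} gives $f_p(x)=\bar a'$ as well. Thus $x$ is good.

Next let $y\in T^{-i}_{j+i}(\cX)$ satisfy $N^{i+1}y=0$, with $i\ge0$. Then $N^iy$ is good, and $N^if_\ell(y)=f_\ell(N^iy)$. By (T1) for $\cX'$, the element $y$ is good, and hence so are all the $N^by$. By the Lefschetz decomposition attached to (T1) for $\cX$, such elements span all the groups $T^i_j(\cX)$.
\end{proof}

\section{Proof of Theorem \ref{T:A}: Part II, the canonical torus}\label{S:torus}

The following lemma tells us when a map on torsion points comes from a homomorphism.

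\begin{lem}\label{L:hom}
Let $B_a=(\Lambda'_a\otimes\Gm)/q_a(\Lambda_a)$, for $a=1,2$, be analytic tori over $K$. For every prime $\ell$, let $f_\ell:T_\ell B_1\to T_\ell B_2$ be a $\Gal(K)$-equivariant map. Suppose that the restrictions of the $f_\ell$ to $\Lambda'_1\otimes\Z_\ell(1)$ are all induced by one linear map $f':\Lambda'_1\otimes\Q\to\Lambda'_2\otimes\Q$. Then there is a unique $K$-homomorphism $B_1\to B_2$ that induces all the $f_\ell$. If $f'$ is injective, its kernel is finite.
\end{lem}

\begin{proof}
Suppose first that both tori are split. The map $f_\ell$ is a morphism of extensions. Let $\bar f_\ell:\Lambda_1\otimes\Z_\ell\to\Lambda_2\otimes\Z_\ell$ be the induced map on quotients. Comparing extension classes, we get
\begin{equation}\label{E:periods}
(f'\otimes1)\circ q_1=q_2\circ\bar f_\ell\qquad\text{with values in }\Lambda'_2\otimes H^1(K,\Z_\ell(1)).
\end{equation}
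Taking valuations shows that $\bar f_\ell$ is the rational map $f:=N_2^{-1}f'N_1$, which does not depend on $\ell$. Both $f$ and $f'$ are integral at every prime, so they preserve the lattices. Since $K^\times$ injects into $\widehat{K^\times}$, the equalities \eqref{E:periods} for all $\ell$ give $(f'\otimes1)q_1=q_2f$ in $\Lambda'_2\otimes K^\times$. So $f'$ induces a homomorphism $B_1\to B_2$. On Tate modules this homomorphism differs from $f_\ell$ by an equivariant map $\Lambda_1\otimes\Z_\ell\to\Lambda'_2\otimes\Z_\ell(1)$, and any such map is zero.

In general we apply this over an unramified splitting field. The maps $f$ and $f'$ are $\Gal(K)$-equivariant, so the homomorphism is defined over $K$. It is unique because torsion points are Zariski dense.

Suppose that $f'$ is injective. If $f'(t)=q_2(x)$ with $t\in\Lambda'_1\otimes\Kb^\times$ and $x\in\Lambda_2$, then taking valuations shows that $x$ lies in the saturation of $f(\Lambda_1)$. This saturation contains $f(\Lambda_1)$ with finite index, and $f'$ has finite kernel on $\Lambda'_1\otimes\Gm$. So the kernel of $B_1\to B_2$ is finite.
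\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 1: construction]
Fix a totally degenerate model $\cX$. By (T2) there are exact sequences
\[
0\longrightarrow\Lambda'_\ell(1)\longrightarrow\TT^j_\ell(X)\longrightarrow\Lambda_\ell\longrightarrow0,
\]
in which $\Lambda_\ell\subset T^{-1}_j\otimes\Q_\ell$ and $\Lambda'_\ell\subset T^1_{j-1}\otimes\Q_\ell$ are $\Z_\ell$-lattices. For almost all $\ell$ they are the completions of fixed $\Z$-lattices. Hence there are unique $\Z$-lattices $\Lambda\subset T^{-1}_j$ and $\Lambda'\subset T^1_{j-1}$ whose completions are $\Lambda_\ell$ and $\Lambda'_\ell$ for every $\ell$.

Let $K'/K$ be a finite unramified extension that splits $\cX$. The classes of the above extensions give a $\Gal(K)$-equivariant map $q:\Lambda\to\Lambda'\otimes\widehat{K'^\times}$. By (T3), the valuation of $q(x)$ is $Nx$. It lies both in $\Lambda'\otimes\Q$ and in $\Lambda'\otimes\widehat\Z$, so it lies in $\Lambda'$. Thus $q$ takes values in $\Lambda'\otimes K'^\times$; this is the argument of \cite[Prop.~6]{RX2}. By (T1),
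\[
J^j(X):=(\Lambda'\otimes\Gm)/q(\Lambda)
\]
is an analytic torus over $K$.

There is a unique $\Gal(K')$-equivariant isomorphism $T_\ell J^j(X)\cong\TT^j_\ell(X)$ that is the identity on graded pieces. By uniqueness, it is $\Gal(K)$-equivariant. The torus of \cite[\S2]{RX2} is defined by other lattices in the same two $\Q$-vector spaces, and by a nonzero multiple of the same extension classes. It is therefore isogenous to $J^j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}, Step 2: functoriality]
Choose models of $X$ and $X'$. An integral correspondence $\Gamma$ gives equivariant maps $\TT^j_\ell(X)\to\TT^{j+r}_\ell(X')$ for all $\ell$. By Theorem~\ref{T:rat} they satisfy the hypothesis of Lemma~\ref{L:hom}, so they come from a unique homomorphism. By uniqueness, this construction respects composition of correspondences. Applying it to the diagonal of $X$ and to two different models, we obtain a unique isomorphism between the two tori that is compatible with the identifications of their Tate modules.
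\end{proof}

\begin{rem}\label{R:example}
The hypothesis on $f'$ in Lemma~\ref{L:hom} cannot be dropped; compare \cite{GL}. Let $K=\Q_p$. For $M\in\mathrm M_2(\Z_p)$, let $B_M$ be the two-dimensional split torus with periods $q_{ab}=p^{\delta_{ab}}(1+p^2)^{M_{ab}}$. Conjugating $M$ by an element of $\mathrm{GL}_2(\Z_p)$ changes none of the Galois modules $T_\ell B_M$. For $M=\operatorname{diag}(0,1)$, the torus is a product of Tate curves. Now take a conjugate $M'$ whose two eigenlines have algebraically independent slopes. By the Riemann conditions \cite[Ch.~6]{FvdP}, a polarization of $B_{M'}$ would give a nonzero rational symmetric form for which these lines are orthogonal. There is no such form, so $B_{M'}$ is not an abelian variety.
\end{rem}

\section{Proof of Theorem \ref{T:B}: comparison with the complex Abel--Jacobi map}\label{S:B}

Since $A_\CC$ is a subtorus of Griffiths' intermediate Jacobian, the comparison with \'etale cohomology gives an inclusion $T_\ell A\subseteq H_\ell$ for every $\ell$. Besides the existence of $A$, we use two results of \cite{ACV}.
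\begin{enumerate}
\item[(A1)] Let $C$ be a smooth projective curve over a finite extension $L$ of $K$, and let $\gamma\in\CH^j(C\times_LX_L)$. Then the induced homomorphism $J(C)_\CC\to A_\CC$ is defined over $L$ \cite[Prop.~5.1]{ACV}.
\item[(A2)] There is such a pair $(C,\gamma)$ over $K$, with $C$ geometrically integral, for which this homomorphism is surjective \cite[Prop.~1.1]{ACV}.
\end{enumerate}
On Tate modules, the homomorphism in (A1) is $\gamma_*:H^1(C_\Kb,\Z_\ell(1))\to H_\ell$. So by (A2), the inclusion $T_\ell A\subseteq H_\ell$ is $\Gal(K)$-equivariant. It also follows that $AJ_\CC$ maps $\A^j(X_\Kb)$ onto $A(\Kb)$.

\begin{proof}[Proof of Theorem \ref{T:B}, Step 1: the maps on Tate modules]
Take $\ell\ne p$. By (T2), inertia acts unipotently on $V_\ell A$, and the Frobenius weights of $V_\ell A$ are even. So $A$ has semistable reduction, and the reduction has no abelian part. Hence $A^\an$ is an analytic torus $(\Lambda'_A\otimes\Gm)/q_A(\Lambda_A)$ \cite{BL}.

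Now let $\ell$ be any prime. The module $T_\ell A$ is an extension of $\Lambda_A\otimes\Z_\ell$ by $\Lambda'_A\otimes\Z_\ell(1)$. Comparing powers of the cyclotomic character, we see that it lies in $W_{2j}H_\ell$ and meets $W_{2j-4}H_\ell$ in zero. We obtain equivariant injections
\[
f_\ell:T_\ell A\longrightarrow\TT^j_\ell(X)=T_\ell J^j(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}, Step 2: the homomorphism $\alpha$]
We show that the $f_\ell$ satisfy the hypothesis of Lemma~\ref{L:hom}. For this we may replace $K$ by a finite unramified extension.

Take $(C,\gamma)$ as in (A2). Choose a finite extension $L/K$ over which $C$ has a projective, strictly semistable model $\cC$, with all geometric components and double points of the special fiber defined over the residue field. After unramified extensions, we may assume that $L/K$ is totally ramified and that $\cX$ and $A^\an$ are split.

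Let $\Delta$ be the dual graph of $\cC$. A class $\chi\in H^1(\Delta,\Z)$ defines a $\Z$-covering of $C_L^\an$, and hence a class $\chi_\ell\in H^1(C_\Kb,\Z_\ell)$ for every $\ell$. It also defines a homomorphism $\Gm\to J(C_L)^\an$, which sends $t$ to the line bundle with constant transition functions $t^\chi$. On Tate modules this homomorphism is $\zeta\mapsto\chi_\ell\otimes\zeta$. In this way $H^1(\Delta,\Z)$ is the cocharacter lattice of the toric part of the uniformization of $J(C_L)$ \cite{BL}. The surjection $J(C)\to A$ has a section up to isogeny, so the induced map $\psi:H^1(\Delta,\Z)\to\Lambda'_A$ has finite cokernel. We have
\[
\gamma_*\chi_\ell=\psi(\chi)\quad\text{in}\quad\Lambda'_A\otimes\Q_\ell\subseteq W_{2j-2}H^{2j-1}(X_\Kb,\Q_\ell(j-1)).
\]
It therefore suffices to show that the image of $\gamma_*\chi_\ell$ in $T^1_{j-1}\otimes\Q_\ell$ is rational and independent of $\ell$.

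Regard $\cC$ as a regular model over $\cO$, with generic fiber the $K$-scheme $C_L$. Then $\WH^{1,0}(\cC_k)=H^1(\Delta,\Q)$. Let $\Gamma$ be the correspondence from $C_L$ to $X$ obtained by composing the projection $C_L\to C$ with $\gamma$. The $\Gal(L)$-invariant class $\chi_\ell$ may be viewed as a $\Gal(K)$-invariant class on $C_L\times_K\Kb$. Since $\Gal(K)$ acts trivially on $\Lambda'_A$, we have
\[
\Gamma_*\chi_\ell=\sum_{g\in\Gal(K)/\Gal(L)}g(\gamma_*\chi_\ell)=[L:K]\,\gamma_*\chi_\ell .
\]
For $\ell\ne p$ we have $\chi_\ell=\spe\cl_\ell\chi$. By Lemma~\ref{L:top}, the class $\chi_p$ corresponds to $\spe\cl_\dR\chi$ under the de Rham comparison isomorphism.

Apply Proposition~\ref{P:sp} to $\cC$, $\cX$, $\Gamma$ and $\chi$. It gives an element $a'\in\WH^{1,j-1}(Y)$. By Lemma~\ref{L:ker}, the image of $\Gamma_*\chi_\ell$ in $T^1_{j-1}\otimes\Q_\ell$ is $\bar a'$ for every $\ell$, including $p$. This is what we needed.

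Lemma~\ref{L:hom}, applied over the original field $K$, now gives a homomorphism $\alpha:A^\an\to J^j(X)$ with finite kernel and with $T_\ell\alpha=f_\ell$ for all $\ell$. Its image is the abelian variety $J^j_a(X):=A/\ker\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}, Step 3: the Abel--Jacobi maps]
We recall the definition of $AJ_p$ from \cite[\S3]{RX2}. A homologically trivial cycle $z$ over a finite extension $L$ of $K$ has \'etale Abel--Jacobi classes $e_\ell(z)\in H^1(L,H_\ell)$. One lifts them to $H^1(L,W_{2j}H_\ell)$, projects to $H^1(L,\TT^j_\ell(X))$, and takes the point of the torus with these Kummer classes. In \cite{RX2} this is done after tensoring with $\Q$.

With integral coefficients, the lifts are unique if they exist, because $H_\ell/W_{2j}H_\ell$ has no Galois invariants. The point is also unique if it exists, because $J^j(X)(L)$ is profinite and so its Kummer map is injective.

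Let $z\in\A^j(X_\Kb)$. For every sufficiently large $L$ we can write $z=\gamma_*D$, where $(C,\gamma)$ is as in (A1) and $D$ is a divisor of degree zero on $C$. The \'etale Abel--Jacobi class of $D$ is the Kummer class of $[D]\in J(C)(L)$. \'Etale and complex Abel--Jacobi maps both commute with correspondences. Hence $e_\ell(z)$ is the image of the Kummer class of $AJ_\CC(z)\in A(L)$ under the map
\[
H^1(L,T_\ell A)\longrightarrow H^1(L,W_{2j}H_\ell)\longrightarrow H^1(L,H_\ell).
\]
So the integral lift exists. Since $T_\ell\alpha=f_\ell$, its projection is the Kummer class of $\alpha(AJ_\CC(z))$. Thus $AJ_p(z)$ is defined integrally and equals $\alpha(AJ_\CC(z))$. As $AJ_\CC$ maps onto $A(\Kb)$, this property determines $\alpha$, and the image of $AJ_p$ is $J^j_a(X)(\Kb)$.
\end{proof}

\begin{rem}
For $j=1$ and $j=d$ we have $T_\ell A=H_\ell=\TT^j_\ell(X)$ for all $\ell$, so $\alpha$ is an isomorphism. Thus $J^1(X)$ is the Picard variety and $J^d(X)$ is the Albanese variety, with their usual Abel--Jacobi maps.
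\end{rem}

\section{Products of Tate curves}\label{S:C}

Recall that Tate curves with parameters $q$ and $q'$ are isogenous if and only if $q^a=q'^b$ for some positive integers $a$ and $b$, and that the isogeny is then defined over $K$. This condition holds if and only if the Kummer classes of $q$ and $q'$ are proportional in $H^1(K,\Q_p(1))$. Indeed, the constant of proportionality must be the rational number $v(q)/v(q')$, and $K^\times\otimes\Q$ injects into $H^1(K,\Q_p(1))$; see \cite[Ch.~IV, A.1]{Ser}.

\begin{proof}[Proof of Theorem \ref{T:C}]
Number the factors so that $E_1,\dots,E_s$ represent the isogeny classes. Let $q_c$ be the parameter of $E_c$, and put $V_c=V_pE_c$. Under $\prod_c\mathrm{SL}(V_c)$, the space $H=H^{2j-1}(X_\Kb,\Q_p(j))$ is a direct sum of Tate twists $U$ of representations $\bigotimes_c\Sym^{a_c}V_c$, with $\sum a_c$ odd. The Galois group acts through tuples $(g_c)\in\prod_c\mathrm{GL}(V_c)$ with equal determinants, so it preserves this decomposition.

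Let $H'\subseteq H$ be the sum of the summands with $\sum a_c=1$. Each of them is the image of some $V_c$ under a cohomology class on $E_c\times X$ that is invariant under $\prod_c\mathrm{SL}(V_c)$. By the invariant theory of $\mathrm{SL}_2$, such a class is a polynomial in invariant classes of degree two, and these are spanned by divisors. Hence $H'\subseteq V_pA$.

We claim that every subrepresentation $V\subseteq H$ that is isomorphic to the rational Tate module of an analytic torus lies in $H'$. Let $\mu$ be a linear form on $H^1(K,\Q_p(1))$. Applying $\mu$ to the extension classes between consecutive graded pieces of $W$ gives an operator $N_\mu$ on $\Gr^W$. It is functorial for equivariant maps and acts as a derivation on tensor products. So on $\Gr^WU$ we have
\[
N_\mu=\sum_c\mu(q_c)N_c ,
\]
where $N_c$ is the lowering operator of the $c$-th copy of $\mathfrak{sl}_2$. Let $N_c^+$ be the corresponding raising operator. If no $\mu(q_c)$ vanishes, then $N_\mu$ belongs to an $\mathfrak{sl}_2$-triple with raising operator
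\[
N_\mu^+=\sum_c\mu(q_c)^{-1}N_c^+ .
\]
The grading of this triple does not depend on $\mu$, and its weight-one space is $\Gr^W_{2j}U$.

Let $y\in\Gr^W_{2j}U$ be in the image of $\Gr^W_{2j}V$ under the projection. Since $V$ has only two graded pieces, $N_\mu^2y=0$. A vector of weight one with this property is a highest weight vector. So $N^+_\mu y=0$ whenever $N^+_\mu$ is defined. The classes of the $q_c$ are pairwise non-proportional. Hence the rational functions $\mu\mapsto\mu(q_c)^{-1}$ have distinct polar hyperplanes, and are linearly independent. It follows that $N_c^+y=0$ for all $c$. If $y\ne0$, it is therefore a highest weight vector of $U$, and its weight $\sum a_c$ equals one.

Thus, if $\sum a_c>1$, the projection $V\to U$ vanishes on $\Gr^W_{2j}V$. It then also vanishes on $\Gr^W_{2j-2}V=N_v(\Gr^W_{2j}V)$, and by strictness it is zero. This proves the claim.

Taking $V=V_pA$, we get $V_pA=H'$. By Theorem~\ref{T:B}, this subrepresentation lifts $V_pJ^j_a(X)$. If $B\subseteq J^j(X)$ is any subtorus such that $V_pB$ lifts to $H$, then the claim gives $V_pB\subseteq V_pJ^j_a(X)$. Comparing cocharacter lattices, we get $B\subseteq J^j_a(X)$. This proves (a).

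It also shows that $\dim J^j_a(X)$ is the number of summands $U$ with $\sum a_c=1$. Let $n=3$ and $j=2$. The K\"unneth components $H^2(E_a)\otimes H^1(E_b)$, for $a\ne b$, give six such summands. Up to twists and numbering, the remaining component is
\[
V_1\otimes V_2\otimes V_3,\qquad(\Sym^2V_1\otimes V_2)\oplus V_2,\qquad\Sym^3V_1\oplus V_1^{\oplus2}
\]
for $s=3,2,1$ respectively. So $\dim J^2_a(X)=6+(3-s)=9-s$.

Finally, let $q=p$ and $q'=p(1+p)$, which are multiplicatively independent. For each of the two triples of parameters $(q,q,q')$ and $(q,q',qq')$, the group of multiplicative relations has rank one. The first triple has $s=2$, so $\dim J^2_a(X)=7$. The second has $s=3$, so $\dim J^2_a(X)=6$. This proves (b).
\end{proof}

\appendix

\section{Specialization in $p$-adic cohomology}

The two lemmas below are close to results in \cite{Chi}, \cite[\S3]{Wu} and \cite{CI}. We prove them in the form that we need.

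We first recall the map $\spe$. Let $\cZ$ be a regular model, and put $\cZ_1=\cZ\otimes\cO/p$. This is a $k$-scheme with the same reduced subscheme as $\cZ_k$. Then $\spe$ is the composition
\[
H^n_\rig(\cZ_k/K_0)=H^n_\rig(\cZ_1/K_0)\longrightarrow H^n_\crys(\cZ_1/W(k))_\Q\longrightarrow H^n_\dR(Z/K).
\]
For the first arrow, embed $\cZ_1$ locally in a smooth formal $W(k)$-scheme. A function on the tube then defines a function on the completed divided power envelope with $p$ inverted; see \cite[\S1.9]{Ber}. The second arrow is evaluation on the divided power thickenings $\cZ\otimes\cO/p^m$. Both arrows are functorial and multiplicative. They respect first Chern classes, which in each theory are given by the same logarithmic cocycle. By the splitting principle they respect all Chern classes.

\begin{lem}\label{L:HK}
Let $\cX$ be proper and strictly semistable, with special fiber $Y$. Then $\spe$ is the composition of the natural map
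\[
\nu:H^n_\rig(Y/K_0)\longrightarrow H^n_\crys(Y/W(k))_\Q\longrightarrow H^n_\HK(Y)
\]
with the Hyodo--Kato map. Moreover, $\nu$ is the abutment of a morphism from the Mayer--Vietoris spectral sequence to Mokrane's, given on $E_1$ by the inclusion of the summands $H^b_\rig(Y^{(a+1)}/K_0)$.
\end{lem}

\begin{proof}
Let $R\subset K_0[[t]]$ be the completed divided power envelope of the map $W(k)[t]\to\cO$ that sends $t$ to $\pi$. Give it the logarithmic structure defined by $t$ and the Frobenius $t\mapsto t^p$. Let $H_R$ be the rational log crystalline cohomology of $\cX_1$ over $R$ in degree $n$. Setting $t=0$ and $t=\pi$ gives maps $\operatorname{pr}_0:H_R\to H^n_\HK(Y)$ and $\operatorname{pr}_\pi:H_R\to H^n_\dR(X)$. The map $\operatorname{pr}_0$ has a Frobenius-equivariant section $\epsilon$, which induces an isomorphism $R_\Q\otimes H^n_\HK(Y)\cong H_R$. The Hyodo--Kato map is $\operatorname{pr}_\pi\circ\epsilon$; see \cite[\S5]{HK} and \cite[\S4.4]{Tsu99}.

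The composition $\beta:H^n_\rig(Y/K_0)\to H^n_\crys(\cX_1/W(k))_\Q\to H_R$ is Frobenius-equivariant. It satisfies $\operatorname{pr}_0\beta=\nu$ and $\operatorname{pr}_\pi\beta=\spe$. So $\beta-\epsilon\nu$ is Frobenius-equivariant and takes values in $tK_0[[t]]\otimes H^n_\HK(Y)$. Frobenius is bijective on its source, so its values are divisible by $t^{p^m}$ for every $m$. Hence $\beta=\epsilon\nu$, which proves the first assertion.

Mokrane's spectral sequence comes from a filtered complex $WA^\bullet$, together with a quasi-isomorphism $W\omega^\bullet_Y\to WA^\bullet$ given by multiplication by $d\log t$. The kernel of the monodromy operator on $WA^\bullet$ is identified by residues with the \v Cech complex $W\Omega^\bullet_{Y^{(\bullet+1)}}$; see \cite{Chi} and \cite[\S3]{Wu}. If a form $\omega$ comes from $W\Omega^\bullet_Y$, then $d\log t\wedge\omega$ lies in this kernel, and its residues are the restrictions of $\omega$ to the components of $Y$. So the two compositions
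\[
W\Omega^\bullet_Y\to W\omega^\bullet_Y\to WA^\bullet\qquad\text{and}\qquad W\Omega^\bullet_Y\to W\Omega^\bullet_{Y^{(\bullet+1)}}\subseteq WA^\bullet
\]
agree. Now precompose with the natural map from $H^n_\rig(Y/K_0)$ to the rational cohomology of $W\Omega^\bullet_Y$. The first composition gives $\nu$. In the second, the first arrow gives the Mayer--Vietoris isomorphism, and the inclusion gives the required morphism of spectral sequences.
\end{proof}

\begin{lem}\label{L:top}
Let $\cC$ be a projective, strictly semistable curve over the ring of integers of a $p$-adic field, with special fiber $Y$ and dual graph $\Delta$. Suppose that all geometric components and double points of $Y$ are defined over the residue field. For $\chi\in H^1(\Delta,\Z)$, the de Rham comparison isomorphism takes $\chi_p\in H^1(C_\Kb,\Q_p)$ to $\spe\cl_\dR\chi$.
\end{lem}

\begin{proof}
By Mayer--Vietoris, $\chi$ defines compatible classes in $H^1(Y_{\text{\'et}},\Z/p^m)$. Their image in the cohomology of the geometric generic fiber is $\chi_p$. Let $\chi_\crys$ be their image in the crystalline cohomology of $\cC_1$.

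The class $\chi_\crys$ is fixed by Frobenius. By the first part of the previous proof, its image in de Rham cohomology is obtained by applying the Hyodo--Kato map to its image in $H^1_\HK(Y)$. By the second part, the latter image is $\chi\in H^1(\Delta,K_0)=W_0H^1_\HK(Y)$, and so it equals $\nu(\cl_\dR\chi)$. Thus $\chi_\crys$ maps to $\spe\cl_\dR\chi$.

The comparison isomorphism of \cite{Tsu99} is induced, for large $r$, by two morphisms from the syntomic complex $\mathcal S_m(r)$. One goes to the complex that computes crystalline cohomology. The other goes to the $p$-adic nearby cycles twisted $r$ times. Both are morphisms in the derived category of $\Z/p^m$-modules on the \'etale site of $Y_{\bar k}$. They therefore commute with cup product by $\chi$. In degree zero the comparison isomorphism takes $1$ to $1$. Hence in degree one it takes $\chi_p$ to the image of $\chi_\crys$.
\end{proof}

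\end{document}
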